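\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\dlog{\operatorname{dlog}}
\def\Lie{\operatorname{Lie}}
\def\Der{\operatorname{Der}}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\tp{\operatorname{tp}}
\def\GL{\operatorname{GL}}
\def\alg{\mathrm{alg}}
\def\D{\mathrm{D}}
\def\C{\mathcal{C}}
\def\U{\mathcal{U}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\Ga{\mathbb{G}_{\mathrm a}}
\def\Gm{\mathbb{G}_{\mathrm m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title[First integrals of products]{Transcendental first integrals of products of algebraic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

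\begin{document}

\begin{abstract}
Jaoui and Moosa proved that the existence of a nontrivial rational first integral on a cartesian power of an algebraic vector field is detected by the square. Their theorem is here extended to transcendental first integrals and made quantitative. In particular,
\begin{enumerate}
\item the square is shown to detect elementary, Liouvillian, iterated Picard--Vessiot, classical and differentially algebraic first integrals,
\item in each of the last four classes, the number of independent first integrals of an arbitrary product is computed from the factors, and
\item the first integrals of every power are shown to be functionally generated by those of the square. In the rational and elementary cases this needs a hypothesis, which is shown to be indispensable.
\end{enumerate}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

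\noindent
When several algebraic vector fields are run side by side, conserved quantities can appear that none of them has alone. The model theory of differentially closed fields accounts for this when the conserved quantities are rational functions. Integration in finite terms, however, also allows logarithms, quadratures and solutions of linear equations. The purpose of this paper is to determine what happens for such functions.

Let $(X,v)$ be an irreducible algebraic vector field over an algebraically closed field $k$ of characteristic zero. Let $\F$ be any one of the following classes of functions of several variables, whose definitions are recalled in Section~\ref{sec:prelims}:
\begin{center}
rational, elementary, Liouvillian, iterated Picard--Vessiot,\\
classical, differentially algebraic.
\end{center}
The last four are \emph{closed under quadratures}. We write $r(X)$ for the maximal number of functionally independent first integrals of $(X,v)$ in $\F$. Our first result appears as Theorem~\ref{square} below.

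\begin{theorem}\label{square-intro}
If $(X^2,v^2)$ has no nontrivial first integral in $\F$, then no power $(X^n,v^n)$ has one. Moreover, for every algebraic vector field $(Y,w)$, all first integrals of $(X\times Y,v\times w)$ in $\F$ are then constant along $X$, and $r(X\times Y)=r(Y)$.
\end{theorem}

The rational case is the theorem of Jaoui and Moosa~\cite[Theorem~1.1]{JM}, of which we obtain another proof. The other five cases are, as far as we know, new. The exponent $2$ is optimal in every class, as $\partial/\partial x$ on the line shows. The choice of class matters: the square of $x'=x^3-x^2$ has no nontrivial rational first integral~\cite{Ros74}, but it has the elementary one $T(x_1)-T(x_2)$, where $T=\frac1x+\log\frac{x-1}{x}$.

The function $T$ in this example satisfies $vT=1$. We call any such function a \emph{time function}. Our second result, Theorem~\ref{formula} below, says that once quadratures are allowed, comparing times is the only way in which a product acquires new first integrals.

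\begin{theorem}\label{formula-intro}
Suppose $\F$ is closed under quadratures. Let $(X_1,v_1),\dots,(X_n,v_n)$ be algebraic vector fields, exactly $\tau$ of which have a time function in $\F$. Then every first integral in $\F$ of their product is functionally dependent on first integrals and differences of time functions of the factors, all in $\F$. In particular,
$$r(X_1\times\cdots\times X_n)=r(X_1)+\cdots+r(X_n)+\max(\tau-1,0).$$
\end{theorem}

Thus a product of two vector fields gains at most one independent Liouvillian first integral, whatever the dimensions. Nothing of the kind holds for rational first integrals: a generic translation invariant vector field on an abelian variety $A$ has none, while its square has $\dim A$ of them.

For powers there is a quantitative form of Theorem~\ref{square-intro} in all six classes. It appears as Theorem~\ref{pairs} and Proposition~\ref{example}.

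\begin{theorem}\label{pairs-intro}
Suppose that $\F$ is closed under quadratures, or that $(X,v)$ has no nontrivial rational first integral. Then for $n\geq2$ every first integral of $(X^n,v^n)$ in $\F$ is functionally dependent on first integrals in $\F$ involving two factors each, and
$$r(X^n)=r(X)+(n-1)\big(r(X^2)-r(X)\big).$$
For the rational and elementary classes the hypothesis cannot be omitted, even if ``two'' is replaced by any fixed larger number.
\end{theorem}

The work following~\cite{JM} that we know of concerns rational invariants. Bell, Moosa and Satriano~\cite{BMS} proved the analogous theorem for dominant rational self-maps, and Kamensky and Moosa~\cite{KM} treated nonautonomous difference equations. Eagles and Jimenez~\cite{EJ} gave explicit criteria for internality and orthogonality to the constants for rational vector fields on affine space. Grabowski~\cite{Gra} studied rational first integrals of products of vector fields on the line. On the transcendental side, the theorems of Prelle and Singer~\cite{PS} and of Singer~\cite{Singer}, with their higher-dimensional developments~\cite{ACPW,HZ,KSS}, provide normal forms for elementary and Liouvillian first integrals of a single system. We do not use these normal forms, but Section~\ref{sec:elementary} follows the method of Rosenlicht~\cite{Ros76} that underlies~\cite{PS}.

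Let us describe the idea behind Theorem~\ref{formula-intro}. Suppose $H(x,y)$ is a first integral of $X\times Y$, that $T$ is a time function of $X$, and that $y(t)$ is a trajectory of $Y$. Then $H(x,y(T(x)))$ is a first integral of $X$, but it need not lie in $\F$, because the trajectory is arbitrary. We show in Section~\ref{sec:reduction} that $H$ is built by operations of $\F$ from $k(X)$ and a point of a commutative algebraic group, the abelian part of which is already visible on $X$. As in~\cite{JM}, the Chevalley decomposition is central here. In Section~\ref{sec:twist} we correct the substitution so that the abelian functions cancel. The correction uses derivations commuting with $w$, in the spirit of Malgrange's pseudogroup~\cite{Mal}.

\subsection{Notation}
Varieties are irreducible and over $k$. A vector field on $X$ is a $k$-derivation of $k(X)$. We write $\Theta_X$ for the space of these and $\Omega_X$ for its dual. On $X\times Y$ we write $v$ and $w$ also for the two commuting lifts, so that the product vector field is $v+w$. Extensions of scalars of subspaces of $\Omega_X$ are usually left implicit. By a \emph{free compositum} of $L_1$ and $L_2$ over $F$ we mean the localisation of $L_1\otimes_FL_2$ at a minimal prime. Derivations of the $L_i$ that agree on $F$ extend to it.

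\section{Preliminaries on first integrals}\label{sec:prelims}

\noindent
Let $K=k(X)$, with transcendence basis $x_1,\dots,x_d$. An \emph{$X$-field} is an extension $L$ of $K$ with commuting extensions $\partial_1,\dots,\partial_d$ of the $\partial/\partial x_i$. All of $\Theta_X$ then acts on $L$, compatibly with brackets. For $h\in L$ we put $dh=\sum\partial_ih\,dx_i$, and call $h$ \emph{constant} if $dh=0$.

Suppose $\Delta$ is a set of $k$-derivations of a field $L$, and $G$ is a connected algebraic group over $k$. For $g\in G(L)$ and $\partial\in\Delta$, let $\dlog_\partial g=(\partial g)g^{-1}\in L\otimes\Lie G$. We call $g$ a \emph{$G$-primitive} over a $\Delta$-subfield $F$ if $\dlog_\partial g\in F\otimes\Lie G$ for all $\partial\in\Delta$. In an $X$-field these elements form a $\Lie G$-valued $1$-form $\dlog g$. If $G$ is commutative this form is closed, and every closed $\Lie G$-valued form is $\dlog g$ for some $g$ in an extension.

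Let $\G$ be a class of connected algebraic groups over $k$ that contains $\Ga$ and $\Gm$ and is closed under connected subgroups and quotients. A \emph{$\G$-tower} is an extension obtained in finitely many steps, each of which is finite or adjoins a $G$-primitive with $G\in\G$. A primitive for a connected commutative linear group $\Ga^p\times\Gm^q$ always generates a $\G$-tower.

\begin{definition}
An $X$-field $L$, finitely generated as a field over $K$, is an \emph{$\F$-extension} under the following conditions.
\begin{itemize}
\item[(R)] \emph{Rational class}: $L$ is obtained by finite extensions and adjunctions of constants.
\item[(E)] \emph{Elementary class}: one may also adjoin $a\neq 0$ or $b$, where $da/a=db$ and the other of the two is already present.
\item[(G)] \emph{Class of $\G$}: $L$ is a $\G$-tower over $K$. For $\G=\{1,\Ga,\Gm\}$ this is the \emph{Liouvillian} class. For the linear groups it is the \emph{iterated Picard--Vessiot} class. For all groups it is the \emph{classical} class, after Umemura~\cite{Ume}.
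\item[(D)] \emph{Differentially algebraic class}: no condition.
\end{itemize}
The classes (G) and (D) are said to be \emph{closed under quadratures}. A \emph{first integral} in $\F$ is an element $H$ of an $\F$-extension with $vH=0$. It is \emph{nontrivial} if $dH\neq0$. A \emph{time function} in $\F$ is an element $T$ of an $\F$-extension with $vT=1$.
\end{definition}

Our results hold for every $\G$ as above. Composita of $\F$-extensions are $\F$-extensions. An $\F$-extension of $k(X\times Y)$ becomes one of $k(X)$ on forgetting $\Theta_Y$, and we then write $d_X$ for its differential. Conversely, an $\F$-extension of $k(X)$ gives one of $k(X\times Y)$ by free compositum.

\subsection{Counting first integrals}
We have allowed new constants, contrary to the usual convention. This makes no difference.

\begin{lemma}\label{transfer}
There are subspaces $W(X)\subseteq V(X)\subseteq\Omega_X$ such that:
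\begin{itemize}
\item[(a)] $dH\in W(X)$ for every first integral $H$ in $\F$, and $dT\in V(X)$ for every time function $T$ in $\F$;
\item[(b)] over some $\F$-extension with constant field $k$, the space $W(X)$ is spanned by differentials of first integrals, and $V(X)$ is spanned by these and the differential of one time function, if there is any in $\F$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\widehat K$ be a differential closure of the $X$-field $K$; see~\cite{McG}. Its constant field is $k$, and the fixed field of its automorphism group over $K$ is $K$. Consider the first integrals lying in $\F$-extensions inside $\widehat K$. The span of their differentials is invariant under this group, so it descends to a subspace $W(X)$ of $\Omega_X$. Define $V(X)$ likewise, including the time functions. Two time functions differ by a first integral.

An $\F$-extension is described by finitely many differential equations and inequations on its generators, any solution of which again generates an $\F$-extension. A finite system over $K$ that is solvable in some $X$-field is solvable in $\widehat K$. Hence a counterexample to (a), or a time function, exists in $\widehat K$ if it exists at all. Both assertions follow.
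\end{proof}

Thus $r(X)=\dim W(X)$, and $W(X)$ consists of the elements of $V(X)$ that vanish on $v$. Also $W(X)\subseteq W(X\times Y)$. Functional dependence means linear dependence of differentials. In class (R), the space $W(X)$ is spanned by differentials of first integrals in $K$, because the coefficients of the minimal polynomial of an algebraic first integral are first integrals.

\subsection{Galois theory}
We use the following results from~\cite[Chapter~VI]{Kol}, which hold for finitely many commuting derivations.

\begin{fact}[Kolchin]\label{kolchin}
Let $F$ be a differential field with algebraically closed constant field $C$. Let $g$ be a $G$-primitive over $F$, with $G$ defined over $C$, such that $F(g)$ has constant field $C$.
\begin{itemize}
\item[(a)] The extension $F(g)/F$ is strongly normal. Its Galois group is an algebraic subgroup $\Gamma\leq G(C)$, acting by $g\mapsto g\gamma$, with fixed field $F$. The dimension of $\Gamma$ is the transcendence degree, and $\Gamma$ is connected if $F=F^{\alg}$.
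\item[(b)] If $g$ is generic in $G$ over $F$ then $\Gamma=G(C)$. The $\Gamma$-stable intermediate differential fields are then the $F(\bar g)$, where $\bar g$ is the image of $g$ in a quotient group of $G$. If $G$ is commutative, all intermediate differential fields are of this form.
\item[(c)] Every strongly normal extension of an algebraically closed differential field is generated by a generic primitive for its Galois group.
\end{itemize}
\end{fact}

For ordinary differential fields we work in a saturated differentially closed field $\U$ with constant field $\C$, and use basic stability theory as in~\cite{GST}. The next lemma is essentially known; compare~\cite{FJM,JM,EJ}.

\begin{lemma}\label{commutative}
Let $C\subset\C$ be small and algebraically closed. Suppose $\tp(e/C)$ is $\C$-internal and $C\langle e\rangle$ has constant field $C$. Then $C\langle e\rangle=C(b)$, where $b$ is a generic point of a connected commutative algebraic group $B$ over $C$, and the logarithmic derivative of $b$ lies in $\Lie B$.
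\end{lemma}

\begin{proof}
The type is weakly $\C$-orthogonal, so it has a fundamental system of realisations whose type is again weakly $\C$-orthogonal~\cite[\S2.1]{JM}. Hence $C\langle e\rangle$ embeds in a strongly normal extension of $C$. This is $C(g)$ with $g$ generic in some $G$ and $g'g^{-1}=\rho\in\Lie G$. The derivative of $\Ad(g^{-1})\rho$ is $-\Ad(g^{-1})[\rho,\rho]=0$, so $\Ad(g^{-1})\rho\in\Lie G$. As $g$ is generic, $\rho$ is $\Ad$-invariant. The image of $g$ in $G/Z(G)$ is then both constant and generic, so $G$ is commutative. Now apply Fact~\ref{kolchin}(b).
\end{proof}

\begin{lemma}\label{firststep}
Let $(F,w)$ be an ordinary differential field with a tower $F_0\subseteq\cdots\subseteq F_m=F$, where $F_0\supseteq k$ consists of constants and each step is finite or adjoins a primitive for a group over $k$. Let $N\supseteq k$ be an algebraically closed differential subfield of $F^{\alg}$ with $wN\neq0$. Then there are a connected commutative algebraic group $Q$ over $k$ and $z\in Q(N)$ such that $\dlog_wz$ is nonzero and constant.
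\end{lemma}

\begin{proof}
Let $C$ be the constant field of $N$, and take $h\in N\setminus C$. Then $\tp(h/C)$ is nonalgebraic and analysable in $\C$, hence nonorthogonal to $\C$. By~\cite[7.4.6]{GST}, some $e\in C\langle h\rangle\setminus C$ has $\C$-internal type over $C$. Apply Lemma~\ref{commutative} and pass to a quotient group. We obtain $Q$ and $z$ as required, except that $Q$ is defined over $C$. We can take $Q$ to be $\Ga$, $\Gm$ or a simple abelian variety, and only the last case needs attention.

Let $C'$ be the constant field of $F^{\alg}$, and put $F_i'=(C'F_i)^{\alg}$. Choose $i$ least with $z\in Q(F_i')$. Then $i>0$, and $F_i=F_{i-1}(g)$ for a $G$-primitive $g$, with $G$ over $k$. The Galois group of $F'_{i-1}(g,z)$ over $F'_{i-1}$ is a connected subgroup of $(G\times Q)(C')$. It has finite kernel over $G$, since $z$ is algebraic over $F'_{i-1}(g)$. Its image in $Q$ is nontrivial, hence is all of $Q$. So $Q_{C'}$ is isogenous to an abelian subvariety of the abelian part of $G_{C'}$. By Chow's theorem~\cite[\S3]{Con}, extending an algebraically closed base field creates no new abelian subvarieties or homomorphisms. Hence $Q$ has an isogeny over $C$ to an abelian variety defined over $k$, and we replace $z$ by its image.
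\end{proof}

\section{Reduction to a commutative group}\label{sec:reduction}

\noindent
In this section $(Y,w)$ has no nontrivial rational first integral. Let $(M,w)$ be a differential closure of the ordinary differential field $(k(Y),w)$. Its constant field is $k$. Let $\m$ be the Lie algebra of $k$-derivations of $M$ that commute with $w$.

\begin{lemma}\label{symmetries}
\begin{itemize}
\item[(a)] Let $M_1\subseteq M$ be finitely generated over $k$. The restrictions of elements of $\m$ to $M_1$ form a finite-dimensional $k$-space, which spans $\Der_k(M_1,M)$ over $M$.
\item[(b)] Let $b\in B(M)$ be generic over $k$ in a connected commutative group $B$, with $\dlog_wb\in\Lie B$. Then $\eta\mapsto\dlog_\eta b$ is a surjective homomorphism of Lie algebras $\m\to\Lie B$.
\end{itemize}
\end{lemma}

\begin{proof}
Every element of $M$ is differentially algebraic over $k$. So $\Omega_{M/k}$ is a union of finite-dimensional subspaces stable under the Lie derivative along $w$. As $M$ is differentially closed, $\Omega_{M/k}=M\otimes_k\Omega^w$, where $\Omega^w$ is the kernel of this Lie derivative. A derivation commutes with $w$ exactly when it maps $\Omega^w$ into $k$. Thus $\m$ is the full $k$-dual of $\Omega^w$, which gives~(a).

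Invariant forms on $B$ are closed and take constant values on $\dlog_wb$. Their pullbacks by $b$ therefore lie in $\Omega^w$, and pullback is injective because $b$ is generic. Dualising gives the surjection in (b). It kills brackets since the forms are closed.
\end{proof}

Let $K=k(X)$, and let $KM$ be the fraction field of $K\otimes_kM$, with the derivation $\delta=v+w$. Call an element of a $\delta$-field extension of $K$ \emph{linear} if, after embedding in $\U$, it lies in $K(\Phi)\C$ for some $\Phi\in\GL_n(\U)$ with $(\delta\Phi)\Phi^{-1}$ defined over $K$. This depends only on its type over $K$, and the linear elements form a field.

\begin{lemma}\label{linear}
Let $h$ be a finite tuple of linear elements of $KM$. There are a connected commutative group $B$ over $k$ and $b\in B(M)$, generic over $k$, such that:
\begin{itemize}
\item[(a)] $\rho:=\dlog_wb$ lies in $\Lie B$, and $h$ is contained in $K(b)$;
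\item[(b)] if $\pi:B\to A$ is the abelian part of $B$, then $\dlog_va=\pi\rho$ for some $a\in A(K^{\alg})$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $K=k(x)$, and let $e\in M$ be a finite tuple generating the canonical base of $\tp(xh/M)$. Then $h$ is contained in $K\langle e\rangle$, and $e$ is definable over $k$ from a finite Morley sequence $(x_jh_j)$ in this type. The tuple $(x_j)$ is independent from $M$ over $k$. Each $h_j$ is definable over $k$ from $x_j$, constants, and a fundamental matrix $\Phi_j$ of a linear system over $k(x_j)$. We may choose $(\Phi_j)$ independent from $M$ over $k((x_j)_j)$. Hence $\tp(e/k)$ is $\C$-internal, and Lemma~\ref{commutative} gives $B$ and $b$ satisfying~(a).

Choose $\Phi$ with $h$ contained in $K(\Phi)\C$. Let $\Gamma\leq\GL_n(\C)\times B(\C)$ be the Galois group of the extension of $\mathbf K=(K\C)^{\alg}$ generated by $(\Phi,b)$. Let $B'$ be its image in $B(\C)$, and let $B''=\{\beta:(1,\beta)\in\Gamma\}$. Then $B'/B''$ is a subquotient of $\GL_n$, so it is linear. Let $S$ be the Zariski closure of the torsion of $B''$. It is defined over $k$, since all torsion points of $B$ are. Moreover $B''/S$ is linear, because the torsion of a connected commutative group maps onto that of its abelian part. So $B'/S$ is linear.

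Write $h=R(b)$, with $R$ a tuple of rational functions on $B_K$. For $\beta\in S(k)$ the automorphism $(1,\beta)$ fixes $h$, so $R(b+\beta)=R(b)$. As $b$ is generic over $K$, the tuple $R$ is $S$-invariant. We may therefore replace $B$ by $B/S$, and assume that the connected group $B'$ is linear.

Now $\pi(B')=0$, so $\pi b\in A(\mathbf K)$. Thus the equation in (b) has a solution algebraic over $K$ and finitely many constants. This existential statement also holds in a differential closure of $K^{\alg}$, all of whose constants lie in $K^{\alg}$.
\end{proof}

The main result of this section replaces $Y$ by a finite-dimensional Lie algebra.

\begin{proposition}\label{reduction}
Let $H$ be a first integral of $X\times Y$ in a $\G$-tower $L$ with constant field $k$. Then the $X$-field generated by $H$ embeds in an $X$-field $F$ that carries a finite-dimensional $k$-Lie algebra $\g$ of $K$-derivations commuting with $\Theta_X$. There are a central element $w\in\g$ with $(v+w)H=0$, a connected commutative group $B$ over $k$, and $b\in B(F)$, such that:
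\begin{itemize}
\item[(i)] $\Theta_X$ kills $b$, and $\lambda(\eta):=\dlog_\eta b$ defines a surjective homomorphism $\lambda:\g\to\Lie B$;
\item[(ii)] $F$ is a $\G$-tower over $K(b)$ for the derivations $\Theta_X\cup\g$;
\item[(iii)] if $\pi:B\to A$ is the abelian part, then $\dlog_va=\pi\lambda(w)$ for some $a\in A(K^{\alg})$.
\end{itemize}
\end{proposition}

\begin{proof}
By Fact~\ref{kolchin}, after a finite extension we can write $k(X\times Y)=L_0\subseteq\cdots\subseteq L_m=L$, where each step is finite Galois or adjoins a generic $G$-primitive with $G\in\G$. Let $\widetilde L$ be a free compositum of $L$ and $M$ over $k(Y)$, and put $\widetilde L_i=L_iM$. So $\widetilde L_0=KM$.

Extend $\Theta_X$ to $\widetilde L$ so that it kills $M$. Extend each $\eta\in\Der_k(M)$ to $\widetilde L$ by letting it act on $L$ as $\sum_j\eta(y_j)\,\partial/\partial y_j$, where $(y_j)$ is a transcendence basis of $k(Y)$. These extensions preserve brackets, kill $K$ and commute with $\Theta_X$. Put $\Delta=\Theta_X\cup\m$ and $\delta=v+w$. For $\Delta$, each step $\widetilde L_{i+1}/\widetilde L_i$ is still finite Galois or generated by a generic $G$-primitive. Its Galois group, respectively $G(k)$, acts by automorphisms commuting with $\Delta$, with fixed field $\widetilde L_i$.

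Let $E$ be the set of elements of $\widetilde L$ that are linear together with all their iterated $\Delta$-derivatives. It is a $\Delta$-field containing $K$. We claim that $H\in E$. If $J\subseteq\widetilde L$ is a finite-dimensional $\delta$-stable $K$-subspace, then its elements are linear. For $\eta\in\m$ the space $\eta J$ is of the same kind. So is $J+\Theta_XJ$, because $[\delta,\partial]=[v,\partial]\in\Theta_X$ for $\partial\in\Theta_X$. Starting with $J=KH$ proves the claim.

Put $E_i=E\cap\widetilde L_i$. By the definition of $E$, the group of the step $\widetilde L_{i+1}/\widetilde L_i$ preserves $E_{i+1}$, and its fixed field there is $E_i$.

\medskip\noindent
\emph{Claim. The field $E_{i+1}$ is contained in a $\G$-tower over $E_i$, for $\Delta$, inside $\widetilde L^{\alg}$.}

\medskip
This is clear for a finite step. Otherwise write $P=\widetilde L_i$ and $\widetilde L_{i+1}=P(g)$, with $g$ generic in $G$. Since $E_{i+1}$ is $G(k)$-stable, the usual argument with a shortest linear relation shows that $E_{i+1}$ and $P$ are linearly disjoint over $E_i$. In particular $E_{i+1}/E_i$ is regular.

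By Lemma~\ref{symmetries}(a), the field $PE_{i+1}$ is stable under all of $\Der_k(M)$. It is generated over $P$ by its intersection with $L_{i+1}M_1$, for some finitely generated $M_1$ between $k(Y)$ and $M$. For the derivations $\Theta_X$ and $\Der_k(M_1)$, the field $L_{i+1}M_1$ has constant field $k$, and this intersection is a $G(k)$-stable differential subfield containing $L_iM_1$. By Fact~\ref{kolchin}(b),
$$PE_{i+1}=P(\bar g),$$
where $\bar g$ is the image of $g$ in a quotient $\bar G\in\G$.

Choose a finitely generated $E_i$-algebra $R\subseteq P$ and a nonzero $f\in E_{i+1}\otimes_{E_i}R$ such that $\bar g$ is a point of $\bar G$ over $(E_{i+1}\otimes_{E_i}R)[1/f]$. By the Nullstellensatz there is a maximal ideal $\mathfrak n$ of $R$ with $f\notin E_{i+1}\otimes\mathfrak n$. Embed the finite extension $E^\sharp=R/\mathfrak n$ of $E_i$ in $P^{\alg}$. The ideal $E_{i+1}\otimes\mathfrak n$ is prime and $G(k)$-stable, so reduction modulo it is $G(k)$-equivariant. We obtain $g^\sharp\in\bar G(E^\sharp E_{i+1})$ with
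$$\gamma(g^\sharp)=g^\sharp\bar\gamma\qquad(\gamma\in G(k)),$$
where $G(k)$ acts on $P^{\alg}(g)$ over $P^{\alg}$.

It follows that $\dlog_\partial g^\sharp$ is $G(k)$-invariant for each $\partial\in\Delta$, and so has coefficients in $E^\sharp$. Likewise $g^\sharp\bar g^{-1}\in\bar G(P^{\alg})$, so that $P^{\alg}(g^\sharp)=P^{\alg}E_{i+1}$. As $E^\sharp E_{i+1}$ and $P^{\alg}$ are linearly disjoint over $E^\sharp$, we get $E^\sharp(g^\sharp)=E^\sharp E_{i+1}$. This proves the Claim.

\medskip
Consequently $H$ lies in a $\G$-tower $E_0(t_1,\dots,t_s)$ over $E_0$, for $\Delta$. By Lemma~\ref{symmetries}(a), the $k$-space $\m h$ is finite-dimensional for every $h\in\widetilde L^{\alg}$. Hence the equations of this tower, and the expression of $H$, involve only finitely many elements of $E_0\subseteq KM$. Apply Lemma~\ref{linear} to these to obtain $B$ and $b$. By Lemma~\ref{symmetries}(b), the field $K(b)$ is $\Delta$-stable. So $F=K(b,t_1,\dots,t_s)$ is a $\G$-tower over $K(b)$ containing $H$. Let $\g$ be the image of $\m$ in $\Der_K(F)$. It is finite-dimensional because $F$ is finitely generated. Properties (i) and (iii) are Lemmas~\ref{symmetries}(b) and~\ref{linear}(b).
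\end{proof}

\section{Twisting by a time function}\label{sec:twist}

\noindent
Here is an algebraic substitute for the composition described in the introduction. Let $F$ be an $X$-field with a finite-dimensional Lie algebra $\g$ of $K$-derivations commuting with $\Theta_X$. Let $K^*$ be another $X$-field, and let $F^*$ be a free compositum of $F$ and $K^*$ over $K$, with $\g$ killing $K^*$. Given $\theta\in K^*\otimes\Omega_X\otimes\g$, put
$$\partial^\theta=\partial+\theta(\partial)\qquad(\partial\in\Theta_X).$$
Then $[\partial_p^\theta,\partial_q^\theta]=(d\theta+\frac12[\theta,\theta])(\partial_p,\partial_q)$. So if $\theta$ is \emph{flat}, meaning that $d\theta+\frac12[\theta,\theta]=0$, we get a new $X$-field structure on $F^*$ extending that of $K^*$. We call it the \emph{twist} by $\theta$.

\begin{theorem}\label{key}
Suppose $\F$ is closed under quadratures. For any $(X,v)$ and $(Y,w)$, every first integral $H$ of $X\times Y$ in $\F$ satisfies $d_XH\in V(X)$.
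\end{theorem}

\begin{proof}
If $vH=0$ then $H$ is a first integral of $X$ in $\F$, and Lemma~\ref{transfer} applies. So assume $vH=-wH\neq0$.

We begin with class (D). Let $L$ be the given extension of $k(X\times Y)$, and put $\alpha=d_XH/vH$. The derivations $\partial_p'=\partial_p+\alpha(\partial_p)w$ kill $H$, and
$$[\partial'_p,\partial'_q]=\big(\partial'_p\alpha(\partial_q)-\partial'_q\alpha(\partial_p)\big)w.$$
Applying this to $H$ shows that the coefficient vanishes. So the $\partial'_p$ make $L$ an $X$-field in which $\alpha$ is closed. As $\alpha(v)=1$, a primitive of $\alpha$ is a time function $T$ in $\F$. Now return to the original structure on $L$, take $\g=kw$, and twist by $\theta=w\,dT$. Since $v^\theta=v+w$, the element $H$ becomes a first integral of $X$ in $\F$. Its new differential is $d_XH+(wH)\,dT$, so $d_XH\in V(X)$.

For class (G), suppose the theorem fails, and take a counterexample with $\dim Y$ minimal. Thus $\partial H\neq0$ for some $\partial\in\Theta_X$ annihilating $V(X)$. By Lemma~\ref{transfer} we may assume that the tower $L$ containing $H$ has constant field $k$.

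We first check that $Y$ has no nontrivial rational first integral. Suppose $s$ is one. Write $L=k(P)$, with $P$ smooth and affine over $X\times Y$. Shrink $P$ so that the generators of the tower, $H$, and the lifted vector fields are regular, and so that $\partial H$ and all denominators in the equations of the tower are invertible. Let $Y'$ be a component of a general level set of $s$, and let $P'$ be a component of the preimage of $X\times Y'$. Restricting to $P'$ gives a $\G$-tower over $k(X\times Y')$ and a first integral with $\partial H\neq0$. This contradicts minimality.

We can therefore take $F,\g,B,b,\lambda,\pi,a$ from Proposition~\ref{reduction}. As $b$ is constant for $\Theta_X$, the $X$-field $F$ is a $\G$-tower over $K$.

\medskip\noindent
\emph{Existence of a time function.}
Let $N$ be the kernel of $v+w$ on $F^{\alg}$. It is algebraically closed and $w$-stable, and it contains $H$. Since $w$ kills $K$, Lemma~\ref{firststep} applies to $(F,w)$ and gives $z\in Q(N)$. Choose an invariant form $\omega$ on $Q$ with $c:=\omega(\dlog_wz)\neq0$. Then $c\in N$ and $wc=0$, so $vc=0$. The form $\omega(\dlog z)$ on $X$ is closed, and takes the value $-c$ on $v$. If $\ell$ is a primitive of it, then $T=-\ell/c$ is a time function in $\F$.

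\medskip\noindent
\emph{Choice of the twist.}
Choose $\eta_1,\dots,\eta_s\in\g$ such that the $e_j=\pi\lambda(\eta_j)$ form a basis of $\Lie A$. Start with a $\G$-tower over $K$ containing $a$ and a time function $T$. Adjoin primitives $c_j$ of closed forms so that
\begin{equation}\label{loga}
\dlog a=\pi\lambda(w)\,dT+\sum_je_j\,dc_j .
\end{equation}
By Proposition~\ref{reduction}(iii), each $c_j$ is a first integral of $X$.

Let $U_j\leq\GL(\g)$ be the smallest algebraic subgroup whose Lie algebra contains $\ad\eta_j$. It is connected and commutative. Its elements $u$ are automorphisms of $\g$ with $\lambda u=\lambda$, because $\ad\eta_j$ is a derivation with $\lambda\circ\ad\eta_j=0$. Adjoin points $u_j$ of $U_j$ with
$$du_j=-(\ad\eta_j)\,u_j\,dc_j .$$
The resulting field $K^*$ is still a $\G$-tower over $K$. Define
$$\theta_{s+1}=0,\qquad\theta_j=\eta_j\,dc_j+u_j\theta_{j+1},\qquad\theta=w\,dT+\theta_1 .$$
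If $\theta_{j+1}$ is flat, then
$$d\theta_j=-dc_j\wedge[\eta_j,u_j\theta_{j+1}]-\tfrac12[u_j\theta_{j+1},u_j\theta_{j+1}]=-\tfrac12[\theta_j,\theta_j].$$
So all the $\theta_j$ are flat, and so is $\theta$, as $w$ is central. By construction and \eqref{loga},
$$\theta\in K^*\otimes V(X)\otimes\g,\qquad\theta(v)=w,\qquad\pi\lambda(\theta)=\dlog a .$$

\medskip\noindent
\emph{The twisted field is an $\F$-extension.}
Twist $F^*$ by $\theta$. The logarithmic differential of $b$ is now $\lambda(\theta)$, so $\pi b-a$ is a constant point of $A$. Hence $K^*(\pi b)$ is generated over $K^*$ by constants. Lift $\pi b$ to a point $b_0$ of $B$ over a finite extension of this field. Then $b-b_0$ is a primitive for the connected commutative linear group $\ker\pi$. So $K^*(b_0,b)$ is a $\G$-tower over $K$.

Next, each primitive $g$ in the tower of Proposition~\ref{reduction}(ii) remains a primitive over the preceding field, once $K^*$ is adjoined. Indeed, $\dlog_{\partial^\theta}g$ is a $K^*$-linear combination of $\dlog_\partial g$ and the $\dlog_\eta g$ with $\eta\in\g$. Thus the twisted field $F^*(b_0)$ is a $\G$-tower over $K$.

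Finally, $v^\theta H=(v+w)H=0$. By Lemma~\ref{transfer}, the twisted differential of $H$ lies in $V(X)$, and so $\partial^\theta H=0$. But $\theta(\partial)=0$, since $\partial$ annihilates $V(X)$. Hence $\partial H=0$, a contradiction.
\end{proof}

\section{Elementary first integrals}\label{sec:elementary}

\noindent
In this section $\F$ is the rational or the elementary class. These are not closed under quadratures, so a different argument is needed. We write $\D$ for the universal derivation into a module of K\"ahler differentials.

\begin{fact}[Rosenlicht~{\cite[Proposition~4]{Ros76}}]\label{rosenlicht}
Let $F\subseteq L$ be fields of characteristic zero, and let $c_1,\dots,c_s\in F$ be linearly independent over $\mathbb Q$. If $\D u_0+\sum c_j\D u_j/u_j=0$ in $\Omega_{L/F}$, then $u_0,\dots,u_s$ are algebraic over $F$.
\end{fact}

Let $L$ be the algebraic closure of an $\F$-extension of $k(X\times Y)$ as in Lemma~\ref{transfer}(b). Put $\delta=v+w$, and let $N$ be the kernel of $\delta$ on $L$. Let $K=k(X)$, and let $K^v$ be the kernel of $v$ on $K$. Since $K$ and $N$ are linearly disjoint over $K^v$, the kernel of the natural map
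$$\iota:L\otimes\Omega_X\to\Omega_{L/N}$$
is spanned by the differentials of elements of $K^v$.

\begin{lemma}\label{darboux}
Let $\beta\in W(X\times Y)\cap\Omega_X$. In the rational case $\iota\beta=0$. In the elementary case $\iota\beta$ is an $L$-linear combination of forms
\begin{equation}\label{dform}
\alpha=\D u_0+\sum_jc_j\,\D u_j/u_j\qquad\text{with }\alpha(\delta)=0,
\end{equation}
where the $u_j$ lie in $(KN)^{\alg}$ and the $c_j\in N$ are linearly independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
Each transcendental step of the extension gives a pair $a_i,b_i$ with $da_i/a_i=db_i$. Put $\omega_i=\D a_i/a_i-\D b_i$. The $\omega_i$ form a basis of the kernel of the retraction $\Omega_{L/k}\to L\otimes\Omega_{X\times Y}$ given by $\D h\mapsto dh$. For $H\in N$, therefore, the image of $dH$ in $\Omega_{L/N}$ lies in the span $\Lambda$ of the images of the $\omega_i$. In the rational case $\Lambda=0$, and we are done.

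In general $\iota\beta$ lies in $\Lambda\cap L\,\D K$, which is stable under the Lie derivative along $\delta$. Each $\omega_i$ is closed and vanishes on $\delta$, so it is killed by this Lie derivative. Taking a reduced echelon basis, we see that $\Lambda\cap L\,\D K$ is spanned by $N$-linear combinations $\alpha$ of the $\omega_i$. Choose a basis of the additive group generated by the coefficients of $\alpha$, and take for $u_1,u_2,\dots$ the corresponding monomials in the $a_i$. This puts $\alpha$ in the form \eqref{dform}. As $\alpha$ vanishes in $\Omega_{L/KN}$, Fact~\ref{rosenlicht} shows that all the $u_j$ lie in $(KN)^{\alg}$.
\end{proof}

\begin{proposition}\label{intersection}
For any $(X,v)$ and $(Y,w)$, we have $W(X\times Y)\cap\Omega_X=W(X)$.
\end{proposition}

\begin{proof}
One inclusion is clear. For the other, note that $\ker\iota\subseteq W(X)$. So it suffices to show, in the elementary case, that each $\alpha$ in \eqref{dform} lies in $\iota(W(X))$.

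Let $\nu$ be a transcendence basis of $N$ over $K^v$. It is algebraically independent over $K$. Give $(KN)^{\alg}=K(\nu)^{\alg}$ a new $X$-field structure, with differential $d'$, by declaring $\nu$ constant. In this structure $v$ acts as $\delta$. Put $\alpha'=d'u_0+\sum c_jd'u_j/u_j$, so that $\iota\alpha'=\alpha$ and $\alpha'(v)=0$. The $c_j$ and $H'=u_0+\sum c_j\log u_j$ are elementary first integrals of $X$. By Lemma~\ref{transfer},
$$\alpha'=d'H'-\sum_j(\log u_j)\,d'c_j\in W(X).\qedhere$$
\end{proof}

\begin{proposition}\label{projection}
Suppose $(X,v)$ has no nontrivial rational first integral. Then both projections of $W(X^2)$ are obtained by extension of scalars from one subspace $U\subseteq\Omega_X$. For every $(Y,w)$, the projection of $W(X\times Y)$ to $\Omega_X$ is contained in $U$.
\end{proposition}

\begin{proof}
If $H$ is a first integral of $X\times Y$, then so is $vH$. Hence $W(X\times Y)$ is stable under the Lie derivative along $v$. Its projection to $k(X\times Y)\otimes\Omega_Y$ is therefore stable under $v\otimes1$. The kernel of $v$ on $k(X\times Y)$ is $k(Y)$, because $K^v=k$. So this projection descends to a subspace $U_Y\subseteq\Omega_Y$. Taking $Y=X$ and using symmetry gives $U$.

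Now work over the function field of $X_1\times X_2\times Y$, where $X_1$ and $X_2$ are copies of $X$. Let $\alpha_1+\beta\in W(X_1\times Y)$, with $\alpha_1\in\Omega_{X_1}$ and $\beta\in\Omega_Y$. As $\beta\in U_Y$, there is $\alpha_2\in\Omega_{X_2}$ with $\alpha_2+\beta\in W(X_2\times Y)$. By Proposition~\ref{intersection},
$$\alpha_1-\alpha_2\in W(X_1\times X_2\times Y)\cap\Omega_{X_1\times X_2}=W(X_1\times X_2).$$
Hence $\alpha_1\in U$.
\end{proof}

\section{Applications to products and powers}

\subsection{Arbitrary products}
We first prove Theorem~\ref{formula-intro}.

\begin{theorem}\label{formula}
Suppose $\F$ is closed under quadratures. Then
$$W(X_1\times\cdots\times X_n)=\Big\{\alpha_1+\cdots+\alpha_n:\ \alpha_i\in V(X_i),\ \sum_i\alpha_i(v_i)=0\Big\}.$$
This space is spanned by the $W(X_i)$ and the differentials of differences of time functions. If exactly $\tau$ factors have a time function in $\F$, its dimension is $\sum_ir(X_i)+\max(\tau-1,0)$.
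\end{theorem}

\begin{proof}
Apply Theorem~\ref{key} to each $X_i$, with $Y$ the product of the other factors. This gives the inclusion of the left side in the right side. By Lemma~\ref{transfer}(b), the right side has the stated generators and dimension. These generators are differentials of first integrals of the product, which gives the other inclusion.
\end{proof}

When the factors have no first integrals of their own, the criterion can be stated without transcendental functions.

\begin{corollary}
Suppose $\F$ is closed under quadratures and $r(X)=r(Y)=0$. Then $X\times Y$ has a nontrivial first integral in $\F$ if and only if there are closed rational $1$-forms $\alpha$ on $X$ and $\beta$ on $Y$ with $\alpha(v)=\beta(w)=1$.
\end{corollary}

\begin{proof}
Primitives of such forms are time functions. Conversely, suppose $X$ has a time function $T$. Then $V(X)$ is a line in $\Omega_X$, and $dT$ is its unique element with value $1$ on $v$. So $dT$ is rational. The same holds for $Y$, and Theorem~\ref{formula} applies.
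\end{proof}

\subsection{Cartesian powers}
In the next two theorems $\F$ is any of our classes.

\begin{theorem}\label{square}
If $r(X^2)=0$, then $W(X\times Y)=W(Y)$ for every $(Y,w)$. In particular $r(X^n)=0$ for all $n\geq1$.
\end{theorem}

\begin{proof}
If $\F$ is closed under quadratures, Theorem~\ref{formula} gives first $V(X)=0$ and then the conclusion. Otherwise, $X$ has no nontrivial rational first integral, and $U=0$ in Proposition~\ref{projection}. So $W(X\times Y)\subseteq\Omega_Y$, and Proposition~\ref{intersection} gives $W(X\times Y)=W(Y)$. The last assertion follows by induction.
\end{proof}

\begin{theorem}\label{pairs}
Suppose that $\F$ is closed under quadratures, or that $(X,v)$ has no nontrivial rational first integral. Let $X_1,\dots,X_n$ be the factors of $X^n$, where $n\geq2$. Then
$$W(X^n)=\sum_{i<n}W(X_i\times X_n)\quad\text{and}\quad r(X^n)=r(X)+(n-1)\big(r(X^2)-r(X)\big).$$
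\end{theorem}

\begin{proof}
For classes closed under quadratures this follows from Theorem~\ref{formula}. Otherwise, project $W(X^n)$ to $\bigoplus_{i<n}\Omega_{X_i}$. By Proposition~\ref{projection} the image is contained in $U^{\oplus(n-1)}$, and $\sum_{i<n}W(X_i\times X_n)$ already maps onto this space. By Proposition~\ref{intersection} the kernel is $W(X_n)$. This proves the first equality, and shows that $r(X^n)=r(X)+(n-1)\dim U$. The case $n=2$ identifies $\dim U$.
\end{proof}

Finally, a single rational first integral can destroy the conclusion of Theorem~\ref{pairs} in the two smallest classes.

\begin{proposition}\label{example}
Let $\F$ be the rational or the elementary class, and let $m\geq2$. There is $(X,v)$ with $r(X)=1$ such that some rational first integral of $X^{m+1}$ is functionally independent from all first integrals in $\F$ involving at most $m$ factors.
\end{proposition}

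\begin{proof}
Let $A$ be a simple abelian variety of dimension $m$, and let $0\to\Ga^m\to G\to A\to0$ be its universal vector extension. Every regular function on $G$ is constant~\cite[\S2]{Brion}. Choose $\rho\in\Lie G$ with nonzero image in $\Lie A$. An algebraic subgroup whose Lie algebra contains $\rho$ maps onto $A$. The quotient by it is then affine, so the subgroup is $G$.

Let $X\to\mathbb A^1$ be the family whose fibre over $s$ is $G/J_s$, where
$$J_s=\{(u_1,\dots,u_m)\in\Ga^m:\ u_1+su_2+\cdots+s^{m-1}u_m=0\}.$$
Then $\dim X=m+2$, and $G$ acts on $X$. Let $v$ be induced by $\rho$. The rational first integrals of $X^n$ are exactly the $G$-invariant rational functions. By the Vandermonde determinant, the generic orbits $G/\bigcap_iJ_{s_i}$ have dimension $m+\min(n,m)$. By Rosenlicht's theorem on rational quotients~\cite[Theorem~2]{Ros56}, in the rational class
$$r(X^n)=n(m+2)-m-\min(n,m).$$
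The functions $s_1,\dots,s_n$ and the differences of the images in $A$ supply $n+(n-1)m$ independent first integrals. This equals $r(X^n)$ for $n\leq m$, and equals $r(X^n)-1$ for $n=m+1$. The rational case follows.

It remains to see that the elementary class gives the same spaces $W(X^n)$. Apply Lemma~\ref{darboux} to $X^n$, with $Y$ a point. The field $KN$ there is the function field over $N$ of a quotient $G'$ of $G_N$, on which $\delta$ is the invariant vector field given by $\rho$. A form $\alpha$ as in \eqref{dform} is killed by the Lie derivative along $\delta$. So its coefficients in a basis of invariant forms of $G'$ lie in $N$, and $\alpha$ is itself an invariant form.

Taking traces and norms, we may assume that the $u_j$ lie in $N(G')$. A pole of $u_0$ would give $\alpha$ a pole of order at least two. So $u_0$ is regular. The residue $\sum c_j\operatorname{ord}(u_j)$ of $\alpha$ along each prime divisor vanishes, and the $c_j$ are independent over $\mathbb Q$, so the other $u_j$ are regular as well. Regular functions on $G'$ are constant, so $\alpha=0$. Thus $W(X^n)\subseteq\ker\iota$, which is spanned by differentials of rational first integrals.
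\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPW}
W.~Aziz, C.~Christopher, C.~Pantazi, and S.~Walcher.
\newblock Liouvillian integrability of vector fields in higher dimensions.
\newblock arXiv:2512.15522.

\bibitem{BMS}
J.~Bell, R.~Moosa, and M.~Satriano.
\newblock On invariant rational functions under rational transformations.
\newblock arXiv:2306.11108.

\bibitem{Brion}
M.~Brion.
\newblock Anti-affine algebraic groups.
\newblock {\em J. Algebra}, 321:934--952, 2009.

\bibitem{Con}
B.~Conrad.
\newblock Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem.
\newblock {\em Enseign. Math.}, 52:37--108, 2006.

\bibitem{EJ}
C.~Eagles and L.~Jimenez.
\newblock Internality of autonomous algebraic differential equations.
\newblock arXiv:2409.01863.

\bibitem{FJM}
J.~Freitag, R.~Jaoui, and R.~Moosa.
\newblock When any three solutions are independent.
\newblock {\em Invent. Math.}, 230:1249--1265, 2022.

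\bibitem{Gra}
P.~Grabowski.
\newblock On algebraic integrability of vector fields with rational function coefficients that separate variables.
\newblock arXiv:2609.00974.

\bibitem{HZ}
W.~Huang and X.~Zhang.
\newblock Reduction of elementary integrability of polynomial vector fields.
\newblock arXiv:2412.04750.

\bibitem{JM}
R.~Jaoui and R.~Moosa.
\newblock Abelian reduction in differential-algebraic and bimeromorphic geometry.
\newblock {\em Ann. Inst. Fourier}, 75(4):1811--1853, 2025.

\bibitem{KM}
M.~Kamensky and R.~Moosa.
\newblock Binding groups for algebraic dynamics.
\newblock arXiv:2405.06092.

\bibitem{Kol}
E.~R. Kolchin.
\newblock {\em Differential Algebra and Algebraic Groups}.
\newblock Academic Press, 1973.

\bibitem{KSS}
P.~Kumbhakar, C.~Sahu, and V.~R. Srinivasan.
\newblock Liouvillian first integrals of differential equations: a Galoisian approach.
\newblock arXiv:2610.08623.

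\bibitem{Mal}
B.~Malgrange.
\newblock Le groupo\"{\i}de de Galois d'un feuilletage.
\newblock In {\em Essays on geometry and related topics}, Monogr. Enseign. Math. 38, pages 465--501, 2001.

\bibitem{McG}
T.~McGrail.
\newblock The model theory of differential fields with finitely many commuting derivations.
\newblock {\em J. Symbolic Logic}, 65:885--913, 2000.

\bibitem{GST}
A.~Pillay.
\newblock {\em Geometric Stability Theory}.
\newblock Oxford University Press, 1996.

\bibitem{PS}
M.~J. Prelle and M.~F. Singer.
\newblock Elementary first integrals of differential equations.
\newblock {\em Trans. Amer. Math. Soc.}, 279:215--229, 1983.

\bibitem{Ros56}
M.~Rosenlicht.
\newblock Some basic theorems on algebraic groups.
\newblock {\em Amer. J. Math.}, 78:401--443, 1956.

\bibitem{Ros74}
M.~Rosenlicht.
\newblock The nonminimality of the differential closure.
\newblock {\em Pacific J. Math.}, 52:529--537, 1974.

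\bibitem{Ros76}
M.~Rosenlicht.
\newblock On Liouville's theory of elementary functions.
\newblock {\em Pacific J. Math.}, 65:485--492, 1976.

\bibitem{Singer}
M.~F. Singer.
\newblock Liouvillian first integrals of differential equations.
\newblock {\em Trans. Amer. Math. Soc.}, 333:673--688, 1992.

\bibitem{Ume}
H.~Umemura.
\newblock Second proof of the irreducibility of the first differential equation of Painlev\'e.
\newblock {\em Nagoya Math. J.}, 117:125--171, 1990.

\end{thebibliography}

\end{document}
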